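\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Theorem~\ref{thm:adj}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\val}[1]{\langle #1\rangle}

\title[Reconstruction for gabi-monads]
{A short proof of the reconstruction theorem for gabi-monads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18C15, 18D15, 18C20}

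\begin{document}

\begin{abstract}
We give a short, self-contained proof that gabi-monad structures on a monad
correspond bijectively to liftings of the skew-closed structure of the base
to its Eilenberg--Moore category. One substitution rule turns each of the
five gabi axioms into one of the five equations that express the lifting.
The correspondence between strong closed right adjoints and gabi-monads
follows without a diagram chase.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A reconstruction theorem describes structure on the algebras of a monad $T$
in terms of $T$ itself. Tensor products were treated by Moerdijk and
McCrudden~\cite{Moe02,McC02}, duals by Brugui\`eres--Virelizier~\cite{BV07},
and internal homs adjoint to a lifted tensor product by
Brugui\`eres--Lack--Virelizier~\cite{BLV11}. Internal homs on their own were
first lifted in this way by Berger--Saracco--Vercruysse~\cite{BSV24}. The
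structure required is an action of $T$ on the unit and a natural
transformation $s_{X,Y}\colon T[TX,Y]\to[X,TY]$, subject to five equations.
Halbig--Saracco--Zorman~\cite{HSZ26} call this a \emph{gabi-monad}, and their
main reconstruction theorem \cite[Theorem~3.6]{HSZ26} reads as follows.

\begin{introA}
For a monad $T$ on a skew-closed category $\cC$, gabi-monad structures on $T$
are in bijection with those skew-closed structures on $\cC^T$ that make the
forgetful functor strict closed.
\end{introA}

The proof in \cite{HSZ26} takes the existence statements from
\cite[Theorem~3.4]{BSV24}, recalls the two constructions, and then checks
that they are mutually inverse. The cited theorem rests in turn on a separate
lifting theorem for functors of mixed variance, \cite[Theorem~A.2]{BSV24}.

The proof given here uses neither result. The lifted action on $[M,N]$ is
$a\star b=[M,b]\circ s_{M,N}\circ T[a,N]$, where $a$ and $b$ are the actions
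on $M$ and $N$. We use this formula for \emph{arbitrary} morphisms
$a\colon TX\to M$ and $b\colon TY\to N$. Naturality of $s$ then becomes the
substitution rule
\[
 (f\circ a\circ Tu)\star(g\circ b\circ Tv)=[u,g]\circ(a\star b)\circ T[f,v].
\]
This rule shows that a transformation such as $s$ is determined by its values
on algebras, and it computes the values of the two sides of each gabi axiom
in a line or two. The functor $[-,=]$ and the constraints $i,j,\Gamma$ are
thus lifted by the same argument. Every step is an equivalence, so no
converse has to be proved and no pair of constructions has to be compared.

The method also gives the version for adjunctions,
\cite[Proposition~3.10]{HSZ26}.

\begin{introB}
Let $U$ be a functor between skew-closed categories with a left adjoint $F$.
Strong closed structures on $U$ are in bijection with pairs formed by a
gabi-monad structure on $UF$ and a strong closed structure on the comparison
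functor.
\end{introB}

In \cite{HSZ26} this is proved by chasing each gabi axiom through the
adjunction, with the help of five large diagrams in an appendix. Here it
comes down to solving the three axioms of a closed functor for $i$, $j$, and
$\Gamma$, and cancelling a split monomorphism.

\medskip
Several ingredients are borrowed. Lemma~\ref{lem:values} is an instance of
the calculus of mates~\cite{KS74}, and is the mixed-variance form of a
classical lemma recorded in \cite[Lemmas~1.2 and~1.3]{BV07}. The strategy of
comparing axioms on a monad through their values on algebras is the one used
there for antipodes. Pastro--Street~\cite[\S2]{PS09} similarly test lifting
axioms on cofree coalgebras. The formulas for the two bijections, the symbol
$\star$ for algebra structures, and the maps $\gamma$ below are found in
\cite{BSV24,HSZ26}. What we add is the use of $\star$ on arbitrary morphisms,
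with the resulting treatment of the five axioms, and the cancellation
argument for adjunctions. Our description of the proof in \cite{BSV24}, and
the numbering of its results, follow the introduction of that paper and the
account in \cite{HSZ26}.

\medskip
Section~\ref{sec:defs} contains the definitions.
Section~\ref{sec:reconstruction} contains the entire proof of the
reconstruction theorem, and Section~\ref{sec:adjunctions} deals with
adjunctions. No result from the literature is used beyond the basic facts on
monads and adjunctions.

\section{Skew-closed categories and gabi-monads}\label{sec:defs}

\subsection{Skew-closed categories}

We use Street's skew version \cite{Str13} of the closed categories of
Eilenberg--Kelly \cite{EK66}. The name of an object also stands for its
identity morphism.

\begin{definition}
A \emph{skew-closed category} is a category $\cC$ with an object $\one$, a
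functor $[-,=]\colon\cC\op\times\cC\to\cC$, and morphisms
\[
 i_X\colon[\one,X]\to X,\qquad j_P\colon\one\to[P,P],\qquad
 \Gamma^P_{X,Y}\colon[X,Y]\to[[P,X],[P,Y]].
\]
These are natural in $X,Y$ and dinatural in $P$, the latter meaning that for
$f\colon Q\to P$
\begin{equation}\label{eq:dinat}
 [f,P]\circ j_P=[Q,f]\circ j_Q,\qquad
 [[P,X],[f,Y]]\circ\Gamma^P_{X,Y}=[[f,X],[Q,Y]]\circ\Gamma^Q_{X,Y}.
\end{equation}
They are required to satisfy
\begin{gather*}
 i_\one\circ j_\one=\id,\qquad
 i_{[X,Y]}\circ[j_X,\id]\circ\Gamma^X_{X,Y}=\id,\qquad
 \Gamma^X_{Y,Y}\circ j_Y=j_{[X,Y]},\\
 [\id,i_Y]\circ\Gamma^\one_{X,Y}=[i_X,Y],\qquad
 [\Gamma^P_{Q,X},\id]\circ\Gamma^{[P,Q]}_{[P,X],[P,Y]}\circ\Gamma^P_{X,Y}
 =[\id,\Gamma^P_{Q,Y}]\circ\Gamma^Q_{X,Y}.
\end{gather*}
\end{definition}

The form of the last five equations will play no role. We only use that a
faithful functor reflects equations.

\begin{definition}
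A \emph{closed structure} on a functor $U\colon\cD\to\cC$ between skew-closed
categories consists of a morphism $\varphi_0\colon\one\to U\one$ and a
natural transformation $\varphi_{D,E}\colon U[D,E]\to[UD,UE]$ such that
\begin{equation}\label{eq:closed}
\begin{gathered}
 Ui_D=i_{UD}\circ[\varphi_0,UD]\circ\varphi_{\one,D},\qquad
 j_{UD}=\varphi_{D,D}\circ Uj_D\circ\varphi_0,\\
 [\id,\varphi_{Q,E}]\circ\varphi_{[Q,D],[Q,E]}\circ U\Gamma^Q_{D,E}
 =[\varphi_{Q,D},\id]\circ\Gamma^{UQ}_{UD,UE}\circ\varphi_{D,E}.
\end{gathered}
\end{equation}
It is \emph{strong} if $\varphi_0$ and $\varphi$ are invertible, and
\emph{strict} if they are identities.
\end{definition}

\subsection{Gabi-monads}

From now on, $(T,\mu,\eta)$ is a monad on a skew-closed category $\cC$. An
\emph{algebra} is an object $(M,a)$ of the Eilenberg--Moore category $\cC^T$,
so that $a\circ\eta_M=\id$ and $a\circ\mu_M=a\circ Ta$. The \emph{free}
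algebras are the $(TX,\mu_X)$, and $U^T\colon\cC^T\to\cC$ is the forgetful
functor. The following is \cite[Definition~3.3]{HSZ26}, with the diagrams
written as equations.

\begin{definition}
A \emph{gabi-monad structure} on $T$ is a pair $(s,t)$, where
$s_{X,Y}\colon T[TX,Y]\to[X,TY]$ is natural in $X,Y$ and
$t\colon T\one\to\one$ is an algebra structure, such that
\begin{align}
 s_{X,Y}\circ\eta_{[TX,Y]}&=[\eta_X,\eta_Y],\tag{G1}\\
 s_{X,Y}\circ\mu_{[TX,Y]}
  &=[X,\mu_Y]\circ s_{X,TY}\circ Ts_{TX,Y}\circ T^2[\mu_X,Y],\tag{G2}\\
 i_{TY}\circ s_{\one,Y}\circ T[t,Y]&=Ti_Y,\tag{G3}\\
 j_M\circ t&=[M,a\circ\mu_M]\circ s_{M,TM}\circ Tj_{TM},\tag{G4}\\
 \Gamma^P_{X,TY}\circ s_{X,Y}
  &=[[p,X],s_{P,Y}]\circ s_{[TP,X],[TP,Y]}\notag\\
  &\qquad\circ T[s_{P,X},[p,Y]]\circ T\Gamma^P_{TX,Y}\tag{G5}
\end{align}
for all objects $X,Y$ and all algebras $(M,a)$ and $(P,p)$.
\end{definition}

\section{Reconstruction}\label{sec:reconstruction}

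\subsection{Values of a natural transformation}

Let $A,B\colon\cC\op\times\cC\to\cC$ be functors, and let
$\sigma_{X,Y}\colon A(TX,Y)\to B(X,TY)$ be natural in $X$ and $Y$.

\begin{definition}
The \emph{value} of $\sigma$ at two arbitrary morphisms $a\colon TX\to M$ and
$b\colon TY\to N$ is
\[
 \sigma\val{a,b}=B(X,b)\circ\sigma_{X,Y}\circ A(a,Y)\colon A(M,Y)\to B(X,N).
\]
\end{definition}

For $u\colon X'\to X$ and $v\colon Y'\to Y$, naturality says that
$B(X',Tv)\circ\sigma_{X',Y'}\circ A(Tu,Y')
=B(u,TY)\circ\sigma_{X,Y}\circ A(TX,v)$. Hence, for all $f\colon M\to M'$ and
$g\colon N\to N'$, we have the \emph{substitution rule}
\begin{equation}\label{eq:rule}
 \sigma\val{f\circ a\circ Tu,\;g\circ b\circ Tv}
 =B(u,g)\circ\sigma\val{a,b}\circ A(f,v).
\end{equation}
Since $\sigma_{X,Y}=\sigma\val{\id_{TX},\id_{TY}}$ and
$\id_{TX}=\mu_X\circ T\eta_X$, the rule gives
\begin{equation}\label{eq:free}
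 \sigma_{X,Y}=B(\eta_X,TY)\circ\sigma\val{\mu_X,\mu_Y}\circ A(TX,\eta_Y).
\end{equation}
So $\sigma$ is determined by its values on free algebras.

For the reconstruction theorem, the next lemma is needed only for
$U=U^T$, in which case $a_D$ is the action of the algebra $D$.

\begin{lemma}\label{lem:values}
Let $T$ be the monad of an adjunction $F\dashv U\colon\cD\to\cC$ with counit
$\epsilon$, and put $a_D=U\epsilon_D$. Then
$\sigma\mapsto(\sigma\val{a_D,a_E})_{D,E\in\cD}$ is a bijection from natural
transformations $A(T-,=)\to B(-,T{=})$ to natural transformations
$A(U-,U{=})\to B(U-,U{=})$.
\end{lemma}

\begin{proof}
The values are natural: for $h\colon D'\to D$ and $k\colon E\to E'$, the rule
\eqref{eq:rule} and naturality of $\epsilon$ give
\begin{align*}
 B(Uh,Uk)\circ\sigma\val{a_D,a_E}
 &=\sigma\val{a_D\circ TUh,\;Uk\circ a_E}\\
 &=\sigma\val{Uh\circ a_{D'},\;a_{E'}\circ TUk}
 =\sigma\val{a_{D'},a_{E'}}\circ A(Uh,Uk).
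\end{align*}
The map is injective by \eqref{eq:free}, as $a_{FX}=\mu_X$. Given a natural
$\theta\colon A(U-,U{=})\to B(U-,U{=})$, put
$\sigma_{X,Y}=B(\eta_X,TY)\circ\theta_{FX,FY}\circ A(TX,\eta_Y)$. This is
natural, and naturality of $\theta$ with respect to $\epsilon_D$ and
$\epsilon_E$ gives
\begin{align*}
 \sigma\val{a_D,a_E}
 &=B(\eta_{UD},a_E)\circ\theta_{FUD,FUE}\circ A(a_D,\eta_{UE})\\
 &=B(a_D\circ\eta_{UD},UE)\circ\theta_{D,E}\circ A(UD,a_E\circ\eta_{UE})
 =\theta_{D,E}.\qedhere
\end{align*}
\end{proof}

\subsection{The values of the gabi axioms}

Let $s_{X,Y}\colon T[TX,Y]\to[X,TY]$ be any natural transformation and let
$t$ be any algebra structure on $\one$. We write $a\star b=s\val{a,b}$, so
that \eqref{eq:rule} reads
\begin{equation}\label{eq:star}
 (f\circ a\circ Tu)\star(g\circ b\circ Tv)=[u,g]\circ(a\star b)\circ T[f,v].
\end{equation}
For algebras $(M,a)$, $(N,b)$, and $(P,p)$, consider the equations
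\begin{align}
 (a\star b)\circ\eta_{[M,N]}&=\id,\tag{A1}\\
 (a\star b)\circ\mu_{[M,N]}&=(a\star b)\circ T(a\star b),\tag{A2}\\
 i_N\circ(t\star b)&=b\circ Ti_N,\tag{A3}\\
 j_M\circ t&=(a\star a)\circ Tj_M,\tag{A4}\\
 \Gamma^P_{M,N}\circ(a\star b)
  &=\big((p\star a)\star(p\star b)\big)\circ T\Gamma^P_{M,N}.\tag{A5}
\end{align}
The first two say that $([M,N],a\star b)$ is an algebra. The other three say
that $i$, $j$, and $\Gamma$ are morphisms of algebras.

\begin{proposition}\label{prop:axioms}
Fix an algebra $(P,p)$. For $n=1,2,3,5$, axiom \textup{(G$n$)} holds for all
$X,Y$ if and only if \textup{(A$n$)} holds for all algebras $(M,a),(N,b)$, if
and only if \textup{(A$n$)} holds for all free algebras $(M,a),(N,b)$. For
each algebra $(M,a)$, axiom \textup{(G4)} is equivalent to \textup{(A4)}.
\end{proposition}

\begin{proof}
For $n\neq4$, both sides of (G$n$) are natural transformations
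$A(TX,Y)\to B(X,TY)$ for the following functors.
\[
\begin{array}{c|cccc}
 n&1&2&3&5\\ \hline
 A(X,Y)&[X,Y]&T^2[X,Y]&T[\one,Y]&T[X,Y]\\
 B(X,Y)&[X,Y]&[X,Y]&Y&[[P,X],[P,Y]]
\end{array}
\]
By \eqref{eq:free}, it suffices to show that their values at two algebra
structures $a,b$ are the two sides of (A$n$). For the left-hand sides, this
is the naturality of $\eta$, $\mu$, $i$, and $\Gamma$, respectively. The
right-hand sides of (G1) and (G3) have the values
$[a\circ\eta_M,b\circ\eta_N]=\id$ and $b\circ Ti_N$. Two right-hand sides
remain.

That of (G2) has the value
\begin{align*}
 \big(\id_{TM}\star(b\circ\mu_N)\big)\circ T\big((a\circ\mu_M)\star\id_{TN}\big)
 &=\big(\id_{TM}\star(b\circ Tb)\big)\circ T\big((a\circ Ta)\star\id_{TN}\big)\\
 &=(\id_{TM}\star b)\circ T[a,b]\circ T(a\star\id_{TN})\\
 &=(a\star b)\circ T(a\star b).
\end{align*}
The second step is \eqref{eq:star} with $v=b$ in the first factor and $u=a$
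in the second. The third uses $[a,b]=[a,N]\circ[M,b]$.

For (G5), put $\gamma_X=s_{P,X}\circ T[p,X]$, so that
$[P,a]\circ\gamma_M=p\star a$. Apply \eqref{eq:star} to
$s_{[TP,X],[TP,Y]}=\id\star\id$ with $f=s_{P,X}$, $u=[p,X]$, $g=s_{P,Y}$, and
$v=[p,Y]$. This shows that the right-hand side of (G5) is
$(\gamma_X\star\gamma_Y)\circ T\Gamma^P_{TX,Y}$. By naturality of $\Gamma$
and \eqref{eq:star}, its value is
\[
 [\id,[P,b]]\circ(\gamma_M\star\gamma_N)\circ T[[P,a],\id]\circ T\Gamma^P_{M,N}
 =\big((p\star a)\star(p\star b)\big)\circ T\Gamma^P_{M,N}.
\]

Finally, by \eqref{eq:star} and \eqref{eq:dinat}, the right-hand side of (G4)
is
\begin{align*}
 \big(\id_{TM}\star(a\circ Ta)\big)\circ Tj_{TM}
 &=(\id_{TM}\star a)\circ T\big([TM,a]\circ j_{TM}\big)\\
 &=(\id_{TM}\star a)\circ T\big([a,M]\circ j_M\big)
 =(a\star a)\circ Tj_M.\qedhere
\end{align*}
\end{proof}

\subsection{The reconstruction theorem}

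\begin{theorem}\label{thm:main}
Let $T$ be a monad on a skew-closed category $\cC$. Gabi-monad structures on
$T$ are in bijection with those skew-closed structures on $\cC^T$ that make
$U^T$ strict closed. The structure corresponding to $(s,t)$ has unit
$(\one,t)$ and internal hom $[(M,a),(N,b)]=([M,N],a\star b)$.
\end{theorem}

\begin{proof}
Strictness of $U^T$ means that the unit, the internal hom functor, and, by
\eqref{eq:closed}, the constraints $i,j,\Gamma$ of $\cC^T$ lie over those of
$\cC$. Such a skew-closed structure therefore amounts to an algebra structure
$t$ on $\one$ and morphisms $\rho_{a,b}\colon T[M,N]\to[M,N]$, one for each
pair of algebras $(M,a),(N,b)$, such that
\begin{enumerate}
\item $\rho$ is natural in both algebras, that is, $[h,k]$ commutes with
      $\rho$ for all algebra morphisms $h,k$;
\item each $\rho_{a,b}$ is an algebra structure, and $i,j,\Gamma$ are
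      morphisms of algebras.
\end{enumerate}
Nothing more is required, because $U^T$ is faithful: functoriality,
(di)naturality, and the coherence equations are inherited from $\cC$.

By Lemma~\ref{lem:values} for $A=T[-,=]$ and $B=[-,=]$, the formula
$\rho_{a,b}=a\star b$ is a bijection between natural transformations $s$ and
families $\rho$ satisfying (1). Condition (2) then reads (A1)--(A5), which is
equivalent to (G1)--(G5) by Proposition~\ref{prop:axioms}.
\end{proof}

\section{Gabi-monads and adjunctions}\label{sec:adjunctions}

The comparison functor of an adjunction need not reach every algebra, but it
does reach the free ones. We first show that these suffice.

\begin{lemma}\label{lem:free}
Let $s\colon T[T-,=]\to[-,T{=}]$ be natural and let $t$ be an algebra
structure on $\one$. If \textup{(A1)--(A5)} hold whenever $(M,a)$, $(N,b)$,
and $(P,p)$ are free, then $(s,t)$ is a gabi-monad structure.
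\end{lemma}

\begin{proof}
By Proposition~\ref{prop:axioms}, (A1)--(A3) hold for all algebras, and (A5)
holds as soon as $(P,p)$ is free. By (A1), (A2), and Lemma~\ref{lem:values},
the functor $[-,=]$ lifts to algebras. It remains to show that $j_P$ and
$\Gamma^P_{M,N}$ are algebra morphisms for an arbitrary algebra $(P,p)$.

The action $p\colon(TP,\mu_P)\to(P,p)$ is an algebra morphism with the
section $\eta_P$ in $\cC$. By \eqref{eq:dinat},
\[
 [p,P]\circ j_P=[TP,p]\circ j_{TP},\qquad
 [[P,M],[p,N]]\circ\Gamma^P_{M,N}=[[p,M],[TP,N]]\circ\Gamma^{TP}_{M,N}.
\]
The right-hand sides are composites of algebra morphisms. Each left-hand side
has the form $m\circ h$, where $m$ is an algebra morphism that is split monic
in $\cC$. If $c,c',c''$ are the actions on the source of $h$, the source of
$m$, and the target of $m$, then
$m\circ h\circ c=c''\circ T(m\circ h)=m\circ c'\circ Th$. Cancelling $m$
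shows that $h$ is an algebra morphism.
\end{proof}

\begin{theorem}\label{thm:adj}
Let $F\dashv U\colon\cD\to\cC$ be an adjunction between skew-closed
categories, with monad $T=UF$ and comparison functor $K\colon\cD\to\cC^T$,
$KD=(UD,a_D)$. Strong closed structures on $U$ are in bijection with pairs
formed by a gabi-monad structure on $T$ and a strong closed structure on $K$.
For corresponding structures, $U=U^T\circ K$ as closed functors.
\end{theorem}

\begin{proof}
Given a gabi-monad structure $(s,t)$, the functor $U^T$ is strict closed,
faithful, and conservative. So composition with $U^T$ identifies strong
closed structures on $K$ with those strong closed structures
$(\varphi_0,\varphi)$ on $U$ whose components are algebra morphisms, that is,
which satisfy
\begin{equation}\label{eq:transport}
 t=\varphi_0^{-1}\circ a_\one\circ T\varphi_0,\qquad
 a_D\star a_E=\varphi_{D,E}\circ a_{[D,E]}\circ T\varphi_{D,E}^{-1}.
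\end{equation}
We must show that every strong closed structure $(\varphi_0,\varphi)$ on $U$
satisfies \eqref{eq:transport} for exactly one gabi-monad structure.

The first equation determines $t$. The right-hand side of the second is
natural in $D$ and $E$, so by Lemma~\ref{lem:values} it holds for exactly one
natural $s$. Both right-hand sides are algebra structures transported along
isomorphisms. Thus $(\one,t)$ is an algebra, and (A1) and (A2) hold on the
image of $K$. This image contains the free algebras $KFX=(TX,\mu_X)$. By
Proposition~\ref{prop:axioms} and Lemma~\ref{lem:values}, the functor $[-,=]$
therefore lifts to all algebras.

Now solve \eqref{eq:closed} for the constraints of $\cC$:
\begin{gather*}
 i_{UD}=Ui_D\circ\varphi_{\one,D}^{-1}\circ[\varphi_0^{-1},UD],\qquad
 j_{UD}=\varphi_{D,D}\circ Uj_D\circ\varphi_0,\\
 \Gamma^{UQ}_{UD,UE}=[\varphi_{Q,D}^{-1},\varphi_{Q,E}]\circ
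 \varphi_{[Q,D],[Q,E]}\circ U\Gamma^Q_{D,E}\circ\varphi_{D,E}^{-1}.
\end{gather*}
Every factor on the right is an algebra morphism. Indeed, $Uh$ underlies $Kh$
for every morphism $h$ of $\cD$, the components of $\varphi_0$ and $\varphi$
are algebra isomorphisms by \eqref{eq:transport}, and $[-,=]$ preserves
algebra morphisms. Hence (A3)--(A5) also hold on the image of $K$, and
$(s,t)$ is a gabi-monad structure by Lemma~\ref{lem:free}.
\end{proof}

\begin{remark}
Together with Proposition~\ref{prop:axioms}, Lemma~\ref{lem:free} shows that
(G4) and (G5) need only be imposed for free algebras. The axioms on $s$ can
therefore be stated without quantifying over $\cC^T$.
\end{remark}

\begin{thebibliography}{McC02}

\bibitem[BLV11]{BLV11}
A.~Brugui\`eres, S.~Lack, and A.~Virelizier.
Hopf monads on monoidal categories.
\emph{Adv. Math.} 227 (2011), 745--800.

\bibitem[BSV24]{BSV24}
J.~Berger, P.~Saracco, and J.~Vercruysse.
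Everybody knows what a normal gabi-algebra is.
\emph{Adv. Math.} 451 (2024), 109797. arXiv:2308.09449.

\bibitem[BV07]{BV07}
A.~Brugui\`eres and A.~Virelizier.
Hopf monads.
\emph{Adv. Math.} 215 (2007), 679--733. Numbering as in arXiv:math/0604180.

\bibitem[EK66]{EK66}
S.~Eilenberg and G.~M.~Kelly.
Closed categories.
In \emph{Proceedings of the Conference on Categorical Algebra (La Jolla,
1965)}, Springer, 1966, 421--562.

\bibitem[HSZ26]{HSZ26}
S.~Halbig, P.~Saracco, and T.~Zorman.
Gabi-monads. 2026. arXiv:2607.27846.

\bibitem[KS74]{KS74}
G.~M.~Kelly and R.~Street.
Review of the elements of 2-categories.
In \emph{Category Seminar (Sydney, 1972/1973)}, Lecture Notes in Math. 420,
Springer, 1974, 75--103.

\bibitem[McC02]{McC02}
P.~McCrudden.
Opmonoidal monads.
\emph{Theory Appl. Categ.} 10 (2002), 469--485.

\bibitem[Moe02]{Moe02}
I.~Moerdijk.
Monads on tensor categories.
\emph{J. Pure Appl. Algebra} 168 (2002), 189--208.

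\bibitem[PS09]{PS09}
C.~Pastro and R.~Street.
Closed categories, star-autonomy, and monoidal comonads.
\emph{J. Algebra} 321 (2009), 3494--3520. arXiv:0712.0418.

\bibitem[Str13]{Str13}
R.~Street.
Skew-closed categories.
\emph{J. Pure Appl. Algebra} 217 (2013), 973--988. arXiv:1205.6522.

\end{thebibliography}

\end{document}
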